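\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}

\title{Even sets of nodes on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic different from $2$, a binary code is the code of even sets of some nodal surface if and only if its weights are divisible by four and any three of its words have an even number of common coordinates. We also determine the codes of numerically even sets, the codes of $A_{\ell-1}$ points for every odd prime $\ell$, and the possible isolated fixed points of $(\Z/\ell)^r$ on a projective surface.
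\end{abstract}

\maketitle

\section{Introduction}

Consider disjoint nodal curves $N_1,\ldots,N_n$ on a smooth projective surface $X$, over an algebraically closed field $\kk$ in which $2\neq0$. We identify a subset $v$ of $\{1,\ldots,n\}$ with a word of $\F_2^n$ and put $N_v=\sum_{i\in v}N_i$. One says that $v$ is {\it even} if $N_v\in 2\Pic(X)$. The even sets form a linear subspace $V\subset\F_2^n$, the {\it code} of the curves, which Beauville \cite{Be} introduced in order to bound the number of nodes of a quintic. By adjunction $V$ is {\it doubly even}: the weight $|v|$ of each word is a multiple of $4$.

The possible codes have been studied one class of surfaces at a time. For K3 surfaces this goes back to Nikulin \cite{Ni}. On a rational surface every even set lies in the double fibres of a ruling of the nodal model. This is due to Dolgachev, Mendes Lopes and Pardini \cite{DMP} for at least eight nodes, and to Calabri, Ciliberto and Mendes Lopes \cite{CCM} for four. In $\pp^3$ one knows the codes of quartics, those of quintics up to one case, and that of sextics with $65$ nodes \cite{Ca,Ku}.

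Here we determine which codes occur on some surface. It turns out that there is exactly one further restriction, which to our knowledge has not been noticed. Following the terminology of \cite{BH}, call a code {\it triorthogonal} if $|u\cap v\cap w|$ is even for any three of its words.

\begin{thm}\label{main}
For a linear code $V\subset\F_2^n$ the following are equivalent:
\begin{enumerate}[(i)]
\item $V$ is the code of $n$ disjoint nodal curves on a smooth projective surface;
\item $V$ is doubly even and triorthogonal;
\item $V$ is the code of $n$ disjoint nodal curves $N_i$ on a simply connected surface $X$ of general type.
\end{enumerate}
If no coordinate vanishes identically on $V$, then in {\rm (iii)} one can take $X$ minimal, with no other nodal curves, and with $\pi_1(X\setminus\bigcup N_i)=\Hom(V,\F_2)$.
\end{thm}

Triorthogonality is automatic when all weights are divisible by $8$, as happens for K3 surfaces and for surfaces of even degree in $\pp^3$. In general it excludes many codes:

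\begin{cor}\label{quad}
Let $V\subset\F_2^n$, $n>0$, be the code of a set of disjoint nodal curves. Then $v\mapsto |v|/4 \bmod 2$ is a quadratic form on $V$, so at least a quarter of the even sets have cardinality divisible by $8$. Moreover $V$ is not self-dual. In particular $V$ is not the simplex code of length $7$, the extended Hamming code of length $8$, or the Golay code of length $24$.
\end{cor}

\begin{proof}
The polarization of the function is $|u\cap v|/2 \bmod 2$. It is bilinear because $|u\cap(v+w)|=|u\cap v|+|u\cap w|-2|u\cap v\cap w|$. A quadratic form over $\F_2$ vanishes on at least a quarter of the vectors, whereas the seven nonzero words of the simplex code have weight $4$.

If $V=V^\perp$, then triorthogonality makes $V$ closed under intersection. Its minimal nonzero words are then disjoint and span $V$. Hence $\dim V\le n/4$, a contradiction.
\end{proof}

Two known results concern the simplex code in special situations: the Fano configuration cannot be realized topologically in the complex plane \cite{RS}, and a numerical Godeaux surface has at most six disjoint nodal curves \cite{CS}.

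The new restriction cannot be detected by intersection numbers. Let $V'\supset V$ be the code of {\it numerically even} sets, those $v$ for which $N_v$ is divisible by $2$ modulo numerical equivalence.

\begin{thm}\label{num}
Two codes $V\subset V'\subset\F_2^n$ are the codes of even sets and of numerically even sets of $n$ disjoint nodal curves on a smooth projective surface if and only if $V'$ is doubly even and $V$ is triorthogonal.
\end{thm}

There is no analogous restriction at odd primes. Let $\ell$ be a prime invertible in $\kk$, and fix a primitive $\ell$-th root of unity $\zeta$. At an isolated fixed point of a group $H$ of order $\ell$ on a smooth surface, the tangent plane is a sum of two eigenlines. The point has {\it type} $[x,y]=[y,x]$ if $x\in H$ acts by $\zeta$ on one of the lines and $y\in H$ acts by $\zeta$ on the other. The next statement is a two-dimensional Riemann existence theorem for elementary abelian groups.

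\begin{thm}\label{odd}
Let $\ell$ be odd, let $G=(\Z/\ell)^r$, and for $i=1,\ldots,n$ let $x_i,y_i$ be nonzero proportional elements of $G$. There is a smooth projective surface $S$ on which $G$ acts freely outside $n$ orbits, with stabilizers $\langle x_i\rangle$ and types $[x_i,y_i]$, if and only if
\[
\sum_i(x_i+y_i)=0\ \text{ in } G\qquad\text{and}\qquad \sum_i x_i\otimes y_i=0\ \text{ in } G\otimes G .
\]
In that case $S$ can be chosen simply connected, with $K_S$ ample.
\end{thm}

Given $n$ disjoint chains $N_{i,1},\ldots,N_{i,\ell-1}$ of nodal curves on $X$, put $D_i=\sum_j jN_{i,j}$. Their code consists of the $v\in\F_\ell^n$ with $\sum v_iD_i\in\ell\Pic(X)$. For $\ell=3$ these are the three-divisible sets of cusps of \cite{BR}.

\begin{cor}\label{cusps}
Let $\ell$ be odd. A code $V\subset\F_\ell^n$ is the code of $n$ disjoint $A_{\ell-1}$ chains on a smooth projective surface if and only if $V\subset V^\perp$. The surface can be chosen simply connected and of general type.
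\end{cor}

\begin{proof}
If $\ell L\equiv\sum v_iD_i$ and $\ell L'\equiv\sum w_iD_i$, then $\ell LL'=-(\ell-1)\sum v_iw_i$. So $V\subset V^\perp$.

Conversely let $g_i\in G=\Hom(V,\F_\ell)$ be the coordinate functions. Then $\sum g_i\otimes g_i=0$. Apply Theorem \ref{odd} to the types $[g_i,-g_i]$ with $g_i\ne0$, and conclude by Lemmas \ref{read} and \ref{zero}.
\end{proof}

The surfaces we construct have large invariants. In particular the results do not say which of the admissible codes occur in $\pp^3$.

The restriction on codes comes from a triple cup product and is proved in section \ref{s:covers}. (Cohomology rings and binary codes are related, for involutions on $3$-manifolds, in \cite{KP}.) The conditions in Theorem \ref{odd} are the classical relations of Conner--Floyd and Atiyah--Bott \cite{CF,AB}, and the case $n=0$ is the Godeaux--Serre construction \cite{Se}. Realization of fixed point data on topological $4$-manifolds was studied by Edmonds and Ewing \cite{EE}.

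In topology one cancels fixed points by a connected sum. Our main tool, Theorem \ref{cancel}, is an algebraic substitute for this operation. Its proof is in the spirit of Hironaka's smoothing of cycles \cite{Hi} and of the Bertini theorems of \cite{KA}. It reduces the existence statements to a few explicit examples, which are given in sections \ref{s:two} and \ref{s:odd}.

\subsection*{Notation and conventions.} Throughout, $\ell$ is a prime different from the characteristic of $\kk$, and $\ell=2$ when we speak of even sets. A {\it nodal curve} is a smooth rational curve of self-intersection $-2$. The symbol $\equiv$ stands for linear equivalence. Cohomology and fundamental groups are \'etale, and simply connected varieties are connected.

Let $G$ be a finite abelian $\ell$-group. A {\it $G$-surface} is a smooth projective surface, possibly disconnected, with an action of $G$ such that only finitely many points have a nontrivial stabilizer, and these stabilizers have order $\ell$. We call them the {\it fixed points}. The type of a fixed point depends only on its orbit. The {\it datum} $d(S)$ of a $G$-surface $S$ is the formal sum of the types of its orbits of fixed points.

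\section{Even sets of nodes and \'etale covers}\label{s:covers}

We first establish the necessary conditions.

\begin{prop}\label{nec}
For any set of disjoint nodal curves $N_1,\ldots,N_n$ on a smooth projective surface $X$, the code $V'$ is doubly even and the code $V$ is triorthogonal.
\end{prop}

\begin{proof}
If $2L$ is numerically equivalent to $N_v$, then $K_XL=0$. So $L^2=-|v|/2$ is even, which is the first assertion.

Put $U=X\setminus\bigcup N_i$ and take cohomology with coefficients in $\F_2$. Since $H^1(N_i)=0$, the Gysin sequence shows that $H^2(X)\to H^2(U)$ is onto, with kernel spanned by the classes of the $N_i$. For $\xi\in H^2(U)$ choose a lift $\tilde\xi$, and let $\deg_i\xi\in\F_2$ be its degree on $N_i$. This does not depend on the lift, because all the numbers $N_iN_j$ are even. For $u\in V$ the class of $N_u$ in $H^2(X)$ vanishes, so
\begin{equation}\label{sum}
\sum_{i\in u}\deg_i\xi=0 .
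\end{equation}

Let $a,b\in H^1(U)$, with $b$ unramified along $N_i$. We claim that $\deg_i(ab)=0$. Indeed $b$ defines an \'etale double cover of $U\cup N_i$, on which $b$ becomes zero and $N_i$ splits into two disjoint nodal curves. The pull-back of a lift of $ab$ vanishes off these two curves. It is therefore a combination of their classes, and has even degree on each.

For $v\in V$ choose $L_v$ with $2L_v\equiv N_v$. The corresponding double cover gives a class $a_v\in H^1(U)$ ramified exactly along $N_v$. Its square is its Bockstein. Comparing the sequence $1\to\mu_2\to\mu_4\to\mu_2\to1$ with the Kummer sequence, we see that $a_v^2$ is the class of $L_v|_U$.

Now take $v,w\in V$. If $i\notin v\cap w$, then $\deg_i(a_va_w)=0$ by the claim. If $i\in v\cap w$, then $a_v+a_w$ is unramified along $N_i$, and the claim gives
\[
\deg_i(a_va_w)=\deg_i(a_v^2)=L_vN_i=1\quad\text{in }\F_2 .
\]
So \eqref{sum}, applied to $\xi=a_va_w$, says that $|u\cap v\cap w|$ is even.
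\end{proof}

The next two lemmas translate the existence problem into one about group actions.

\begin{lem}\label{read}
Let $S$ be a simply connected $G$-surface with $d(S)=\sum_{i=1}^n[g_i,-g_i]$. Let $X$ be the minimal resolution of $S/G$, and let $U\subset X$ be the complement of the $n$ exceptional $A_{\ell-1}$ chains. Then:
\begin{enumerate}[(i)]
\item $\pi_1(U)=G$, and $X$ is simply connected if the $g_i$ generate $G$;
\item if each chain is numbered from the appropriate end, the code consists of the words $(\chi(g_1),\ldots,\chi(g_n))$ with $\chi\in\Hom(G,\F_\ell)$;
\item for $\ell=2$, the numerically even sets are the sets $\{i:\chi(g_i)=-1\}$ with $\chi\in\Hom(G,\kk^*)$;
\item if $K_S$ is ample, then $X$ is minimal of general type and all its nodal curves are exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
The free locus of $S$ is simply connected by purity, and its quotient is $U$. So $\pi_1(U)=G$. At a point of the $i$-th orbit let $z$ be a local coordinate with $g_i^*z=\zeta z$. Number the chain so that $z^\ell$ vanishes to order $j$ along $N_{i,j}$. In particular the inertia group of $N_{i,1}$ is $\langle g_i\rangle$, and (i) follows.

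A combination of exceptional curves lies in $\ell\Pic(X)$ exactly when it is congruent modulo $\ell$ to a principal divisor. The $\ell$-th root of the corresponding function is unramified over $U$. So it is a rational function $\varphi$ on $S$ with $g^*\varphi=\zeta^{\chi(g)}\varphi$ for some $\chi\in\Hom(G,\F_\ell)$, and every $\chi$ arises in this way. Locally $\varphi$ is $z^{\chi(g_i)}$ times a $g_i$-invariant rational function. Hence the divisor of $\varphi^\ell$ on $X$ is $\sum\chi(g_i)D_i$ modulo $\ell$, which gives (ii).

Let $\ell=2$. Since $\pi_1(X)$ is finite, numerically trivial line bundles on $X$ are torsion. So the numerically even sets are the sets $\{i:LN_i\text{ odd}\}$, where $L\in\Pic(X)$ restricts to a torsion bundle on $U$. Replacing $L$ by an odd multiple, we may assume that the order of $L|_U$ is a power of $2$. Such bundles on $U$ are the ones attached to the characters $\chi$ of $G$. The number $LN_i$ is even if and only if $L|_U$ extends to a line bundle across the $i$-th node, that is, if and only if $\chi(g_i)=1$. This proves (iii).

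Finally $K_{S/G}$ pulls back to $K_S$ and to $K_X$, whence (iv).
\end{proof}

\begin{lem}\label{zero}
By blowing up $X$ one can add an $A_{\ell-1}$ chain in such a way that the code, and for $\ell=2$ also the numerical code, changes only by a coordinate which is identically zero.
\end{lem}

\begin{proof}
Blow up a point outside the given chains. Then, $\ell-1$ times, blow up a general point of the last exceptional curve. The final $(-1)$-curve meets the new chain once, at an end, and misses the other chains. So the new coordinate vanishes on the codes. The other words are unchanged, since the Picard group of $X$ is an orthogonal direct summand of the new one.
\end{proof}

\section{Removing fixed points}\label{s:cancel}

In this section $G\neq 0$ is a finite abelian $\ell$-group. Let $B(G)$ be the free abelian group on the types, and let $A(G)\subset B(G)$ be the subgroup generated by the data of all $G$-surfaces. If $G_0\subset G$ and $S$ is a $G_0$-surface, then $G\times^{G_0}S$ is a $G$-surface with the same datum. Thus $A(G_0)\subset A(G)$.

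\begin{thm}\label{cancel}
Every element of $A(G)$ with nonnegative coefficients is the datum of a simply connected $G$-surface with ample canonical class.
\end{thm}

Data are added by taking disjoint unions, so the problem is to subtract them. It will be enough to subtract the following ones.

\begin{lem}\label{block}
For every type $t$ there is a $G$-surface $R_t$ with $d(R_t)=\ell^2t$.
\end{lem}

\begin{proof}
Let the stabilizer $H$ of the type act on $\pp^4$ trivially on the coordinates $z_0,z_1,z_2$, and according to $t$ on $z_3,z_4$. Two general diagonal forms of degree $\ell$ define a smooth invariant surface. It misses the line $z_0=z_1=z_2=0$, and it meets the plane $z_3=z_4=0$ in $\ell^2$ points, of type $t$. Now induce from $H$ to $G$.
\end{proof}

\begin{prop}\label{remove}
Let $S$ be a $G$-surface with at least $\ell^2$ orbits of type $t$. Then there is a simply connected $G$-surface $S'$ with $K_{S'}$ ample and $d(S')=d(S)-\ell^2t$.
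\end{prop}

\begin{proof}[Proof of Theorem \ref{cancel}, assuming Proposition \ref{remove}]
Let $d\in A(G)$ have nonnegative coefficients. Modulo $\ell^2B(G)$, subtracting a datum is the same as adding it $\ell^2-1$ times. So some $G$-surface has datum congruent to $d$. Adding copies of the $R_t$, we get a $G$-surface with datum $d+\ell^2\sum m_tt$, where all $m_t>0$. Apply the proposition $\sum m_t$ times.
\end{proof}

To prove the proposition we glue $R_t$ to $S$ at the points to be removed, place the union in a threefold $T$, and move the Weil divisor $S-R_t$ on $T$. General position will be obtained by counting dimensions, which is possible in every characteristic thanks to the next lemma.

\begin{lem}\label{jets}
Let $P$ be a projective $G$-variety with an ample $G$-linearized bundle $\OO(1)$, and let $\FF$ be a coherent $G$-sheaf. Let $\Phi$ be a finite $G$-stable set with ideal $J$, and let $s_0$ be an invariant section of $\FF/J^2\FF$. For $m$ sufficiently large and divisible, trivialize $\OO(m)$ near $\Phi$ by an invariant section. Then the invariant sections of $\FF(m)$ which reduce to $s_0$ form a nonempty affine space $\Gamma$, and for every $q\notin\Phi$ the map
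\[
\Gamma\longrightarrow\bigl(\FF(m)/\mm_q^2\FF(m)\bigr)^{G_q}
\]
is surjective.
\end{lem}

\begin{proof}
Let $\pi\colon P\to P/G$ be the quotient map. The functor $(\pi_*-)^G$ is exact, and a power of $\OO(1)$ descends to a very ample bundle $\mathcal H$. Put $\mathcal G=(\pi_*J^2\FF)^G$. For large $k$ one has $H^1(\mathcal G\otimes\mathcal H^k)=0$, so $\Gamma$ is a torsor under $H^0(\mathcal G\otimes\mathcal H^k)$. Also $\mathcal G\otimes\mathcal H^{k-1}$ is globally generated. Multiplying by sections of $\mathcal H$, we see that the sections of $\mathcal G\otimes\mathcal H^k$ surject onto its quotient by the square of any maximal ideal. At $\pi(q)$ this quotient surjects onto the space in the statement.
\end{proof}

We also use two forms of Grothendieck's Lefschetz and purity theorems, see \cite[Exp.\ X, \S\S2--3 and Exp.\ XII, \S\S2--3]{SGA}.
\begin{enumerate}
\item[(L1)] A complete intersection of dimension at least $3$ in projective space is simply connected, and remains so after finitely many points are removed.
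\item[(L2)] A smooth ample Cartier divisor on a normal projective threefold is connected, and each of its finite \'etale covers extends to a Zariski neighbourhood.
\end{enumerate}

\subsection{The proof of Proposition \ref{remove}.}

Write $R=R_t$, and let $H$ be the stabilizer of the type $t$. Identify the fixed points of $R$ equivariantly with $\ell^2$ orbits of type $t$ on $S$. Gluing transversally at these points, we get a projective $G$-variety $Z=S\cup R$. Put $\Phi=S\cap R$. At $p\in\Phi$ the completed local ring of $Z$ is
\[
\kk[[x_1,x_2,y_1,y_2]]/(x_iy_j)_{i,j=1,2},\qquad S=\{y_1=y_2=0\},\quad R=\{x_1=x_2=0\}.
\]
Since the two types agree, we may assume that $x_1,y_1$ are semi-invariant with the same character $\alpha\neq1$ of $H$, and $x_2,y_2$ with the same character $\beta\ne1$.

\subsubsection{Claim: $Z$ lies on a normal threefold $T$, which is a $G$-stable complete intersection with $\omega_T$ ample.} We shall obtain moreover the following properties.
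\begin{enumerate}[(a)]
\item The set $\Psi$ of points of $T$ which are singular or have nontrivial stabilizer is finite.
\item At each $p\in\Phi$, the threefold $T$ is given by $x_1y_2=x_2y_1$, in formal coordinates as above.
\item At each point of $\Psi\cap Z$ with trivial stabilizer, $T$ is formally $x_1y_2=x_2y_1$, and $Z$ is the plane $y_1=y_2=0$.
\end{enumerate}

Embed $Z$ equivariantly in a projective space $P$, by means of the pull-back of a sufficiently ample bundle on $Z/G$. Adding coordinates, we may assume that $H^0(P,\OO(1))$ is a multiple of the regular representation. Write its dimension as $\ell(f+1)$, and put $c=\dim P-3$. The fixed locus of an element of order $\ell$ consists of $\ell$ linear spaces of dimension $f$. Hence the locus $F\subset P$ of points with nontrivial stabilizer has dimension $f$.

At $p\in\Phi$, lift $x_1,x_2,y_1,y_2$ to semi-invariant formal functions on $P$. Complete them to a system of coordinates by semi-invariant elements $z_1,\ldots,z_{c-1}$ of the ideal of $Z$. Exactly $f$ of the $z_j$ are $H$-invariant. Put $z_c=x_1y_2-x_2y_1$. The characters of $z_1,\ldots,z_c$ can be taken to be the same for all $p\in\Phi$. Extend them to characters $\chi_1,\ldots,\chi_c$ of $G$, extending the trivial ones trivially.

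Apply Lemma \ref{jets} to $\bigoplus_j I_Z\otimes\chi_j^{-1}$. We obtain an affine space $\Gamma$ of $c$-tuples $(F_1,\ldots,F_c)$ of forms of a large degree $m$. Here $F_j$ vanishes on $Z$, has character $\chi_j$, and is congruent to $z_j$ modulo $\mm_p^2I_Z$ at one chosen point $p$ of each orbit in $\Phi$. Let $T$ be the zero scheme of a general element of $\Gamma$.

At a point of $P\setminus(Z\cup F)$, the $1$-jets of the $F_j$ are arbitrary. So $T$ is a smooth threefold there. At a point of $F\setminus Z$, the values of the forms with $\chi_j=1$ are arbitrary. There are at least $f$ such forms, so $T\cap F$ is finite.

Along the smooth surface $Z\setminus F$, the derivatives of the $F_j$ in the directions normal to $Z$ form a $c\times(c+1)$ matrix, whose $1$-jet at any given point is arbitrary. The matrices of rank $c-1$ form a smooth locus of codimension $2$, and those of smaller rank have codimension at least $6$. Meeting the first locus non-transversally is a condition of codimension $3$ on $1$-jets. So for general $(F_j)$ the rank drops at finitely many points, by one, and transversally. At such a point $c-1$ of the equations define a smooth fourfold, in which $Z=\{y_1=y_2=0\}$. The last equation reads $a_1y_1+a_2y_2=0$, where $a_1,a_2$ restrict to local coordinates on $Z$. This gives (c).

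We now have (a) as well. So $T$ is a three-dimensional complete intersection with isolated singularities, hence normal and irreducible. The sheaf $\omega_T=\OO_T(cm-c-4)$ is ample since $m$ is large.

Finally, at a chosen $p\in\Phi$ we may use $F_1,\ldots,F_{c-1}$ as coordinates in place of $z_1,\ldots,z_{c-1}$. Modulo these, $F_c=\sum a_{ij}x_iy_j$ with semi-invariant coefficients, and its quadratic part is $x_1y_2-x_2y_1$. Replacing $y_2$ by $\sum_j a_{1j}y_j$ and $y_1$ by $-\sum_j a_{2j}y_j$, we get (b).

\subsubsection{Claim: $T$ contains a $G$-surface $S'$ with $d(S')=d(S)-\ell^2t$.}
Consider the divisorial $G$-sheaf $\FF=\OO_T(S-R)$. We prescribe an invariant germ $s_0$ of $\FF$ along $\Psi$, one orbit at a time.
\begin{itemize}
\item At $p\in\Phi$, property (b) shows that $y_1/x_1=y_2/x_2$ has divisor $S-R$. So $\FF$ is invertible at $p$, with $H$-invariant formal generator $s_0=x_1/y_1$.
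\item At $p\in\Psi\setminus Z$ take the generator $s_0=1$.
\item At $p\in(\Psi\cap S)\setminus\Phi$ take $s_0=1$. Its divisor is $S$.
\item At $p\in(\Psi\cap R)\setminus\Phi$ the stabilizer is trivial, and $\FF=(y_1,y_2)$ in the notation of (c). Take $s_0=y_1$. Its divisor is the plane $x_1=y_1=0$.
\end{itemize}
By Lemma \ref{jets}, for $m'$ large and divisible there are invariant sections $s$ of $\MM=\FF(m')$ congruent to $s_0$ modulo $\mm_p^2\FF$ at all $p\in\Psi$. We may also assume that $\FF(m'-1)$ is globally generated. Let $S'$ be the divisor of a general such $s$, with ideal $s\cdot\MM^\vee$.

Outside $\Psi$ the $1$-jets of $s$ are arbitrary, so $S'$ is smooth there. It does not pass through the points of the first two kinds. At a point of the last two kinds the congruence gives
\[
s\cdot\FF^\vee+\mm_p^2=s_0\cdot\FF^\vee+\mm_p^2 .
\]
Thus $S'$ has the same Zariski tangent space as the divisor of $s_0$, and so it is smooth at $p$. This holds however singular $T$ may be at $p$. The fixed points of $S'$ are therefore the fixed points of $S$ outside $\Phi$, with the same tangent representations.

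\subsubsection{Claim: $K_{S'}$ is ample and $S'$ is simply connected.}
The threefold $T$ is Gorenstein. Dualizing the ideal sequence of $S'$, we get
\[
0\to\OO_T\xrightarrow{\,s\,}\MM\to\mathcal N\to0,\qquad \mathcal N=\omega_{S'}\otimes\omega_T^{-1}.
\]
As $\MM(-1)$ is globally generated, the line bundle $\mathcal N$ on $S'$ is ample. Hence so is $\omega_{S'}$.

For the same reason the tautological bundle of $\pp(\MM)=\operatorname{Proj}\operatorname{Sym}\MM$ is ample. The zero scheme of its section $s$ is $\pp(\mathcal N)=S'$. Let $\tilde T$ be the closure of $T\setminus\Psi$ in $\pp(\MM)$. Since $S'\setminus\Psi$ is dense in $S'$, the threefold $\tilde T$ contains $S'$ as an ample Cartier divisor. In particular $\tilde T$ is smooth along $S'$, and we may replace it by its normalization.

By (L2), $S'$ is connected, and any finite \'etale cover of it extends to a smooth open neighbourhood $\Omega\subset\tilde T$. The complement of $\Omega$ is finite, because it misses an ample divisor. So $\Omega$ has a dense open subset which is the complement of a finite set in $T$. By (L1) the cover is trivial. This completes the proof of Proposition \ref{remove}. \qed

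\section{The proof of Theorems \ref{main} and \ref{num}}\label{s:two}

Here $\ell=2$, so a type is just an element $g$ of order two, and we write it $[g]$. For a subgroup $H$ of the $2$-torsion subgroup $G[2]$ put
\[
h(H)=\sum_{g\in H\setminus\{0\}}[g].
\]

\begin{lem}\label{gens}
The group $A(G)$ contains:
\begin{enumerate}[(i)]
\item $4h(H)$ for every $H$;
\item $2h(H)$ if $\dim H\ge2$;
\item $h(H)$ if $\dim H\ge4$;
\item $h(H)$ if $\dim H=3$, $H\neq G[2]$ and $H\cap2G\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Lemma \ref{block}. Geometrically, $4[g]$ is an even set of four nodes on a rational surface, as in \cite{CCM}.

If $\dim H=2$, let $H$ act on $\pp^1$ by $z\mapsto\pm z^{\pm1}$, and diagonally on $\pp^1\times\pp^1$. Each involution has four fixed points, forming two orbits. So the datum is $2h(H)$.

If $\dim H=4$, identify $H$ with the group of even sign changes in $\pp^5$, taken modulo $-1$. It acts on the K3 surface defined by three general diagonal quadrics. A point of this surface has at most two zero coordinates. Each nontrivial element of $H$ changes the sign of two coordinates, and fixes the eight points where both vanish. These form one orbit, so the datum is $h(H)$.

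For larger $H$, choose a subgroup $H'$ of index $4$, and let $H_1,H_2,H_3$ be the subgroups strictly between $H'$ and $H$. Then
\[
h(H)=h(H_1)+h(H_2)+h(H_3)-2h(H').
\]
By induction this gives first (ii) and then (iii).

For (iv) we use a cover of an Enriques surface with eight nodes, cf.\ \cite{MP}. Let $E$ be an elliptic curve, $a\in E$ a point of order $4$, and $b\ne2a$ a point of order $2$. On $Y=(E\times E)/\langle(2a,2a)\rangle$ consider
\[
\epsilon(x,y)=(a-x,y+a),\qquad \tau(x,y)=(-x,-y),
\]
and the translations $t_1,t_2$ by $(b,0)$ and $(0,b)$. These automorphisms commute and generate a group $G_0\cong\Z/4\times(\Z/2)^3$. The subgroup $K=\langle\epsilon^2,t_1,t_2\rangle$ has order $8$ and consists of translations.

An element of $\epsilon K$ or $\epsilon\tau K$ induces a nontrivial translation on one of the two quotients $E/\langle2a\rangle$ of $Y$, so it has no fixed point. An element of $\tau K$ has $16$ fixed points, and they form one orbit. Therefore $d(Y)=h(G_0[2])-h(K)$, and $h(K)\in A(G_0)$ by (iii). Under the assumptions of (iv) there is an embedding $G_0\to G$ which maps $K$ onto $H$.
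\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{num}]
The conditions are necessary by Proposition \ref{nec}. Conversely, let $V\subset V'$ be given, with $V'$ doubly even and $V$ triorthogonal. For Theorem \ref{main} take $V'=V$. By Lemma \ref{zero} we may assume that no coordinate vanishes identically on $V'$. We may also assume that $n>0$, since otherwise a smooth quintic surface will do.

Choose a basis $v_1,\ldots,v_k$ of $V'$ such that $v_1,\ldots,v_r$ is a basis of $V$. Put
\[
G=(\Z/2)^r\ \text{ if }k=r,\qquad G=(\Z/2)^r\times(\Z/4)^{k-r}\times\Z/2\ \text{ if }k>r .
\]
Let $e_j$ be the element of order two in the $j$-th factor. Define
\[
g_i=\sum_{j:\,i\in v_j}e_j\neq0,\qquad d=\sum_{i=1}^n[g_i].
\]
We claim that $d\in A(G)$.

For a nonempty subset $I\subset\{1,\ldots,k\}$, let $H_I$ be spanned by the $e_j$ with $j\in I$. The passage from the elements $[\sum_{j\in I}e_j]$ to the elements $h(H_I)$ is unitriangular. So we can write $d=\sum_I c_Ih(H_I)$ with integers $c_I$. Fix a nonempty $J$, and count on both sides the types which involve all the $e_j$ with $j\in J$. We find
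\[
\Bigl|\bigcap_{j\in J}v_j\Bigr|=\sum_{I\supset J}2^{|I|-|J|}c_I .
\]
Two words of a doubly even code have even intersection, so $c_J$ is even when $|J|=2$. It follows that $4$ divides $c_J$ when $|J|=1$. If $|J|=3$ and $J\subset\{1,\ldots,r\}$, then $c_J$ is even because $V$ is triorthogonal. Every other $J$ with $|J|=3$ falls under Lemma \ref{gens}, (iv). So by that lemma each term $c_Jh(H_J)$ lies in $A(G)$, and the claim is proved.

By Theorem \ref{cancel} there is a simply connected $G$-surface $S$ with $K_S$ ample and $d(S)=d$. Let $X$ be the minimal resolution of $S/G$. Characters of order two take arbitrary signs on $e_1,\ldots,e_r$ and are trivial on $e_{r+1},\ldots,e_k$. General characters take arbitrary signs on all of $e_1,\ldots,e_k$. So by Lemma \ref{read} the codes of $X$ are $V$ and $V'$. This proves Theorem \ref{num}.

If $V=V'$, then the $g_i$ generate $G=\Hom(V,\F_2)$. The remaining assertions of Theorem \ref{main} now follow from parts (i) and (iv) of Lemma \ref{read}.
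\end{proof}

\section{The proof of Theorem \ref{odd}}\label{s:odd}

Now $\ell$ is odd and $G=(\Z/\ell)^r$. The case $r=0$ is trivial, so assume $r>0$.

\subsection{The conditions are necessary.}
Let $S$ be a $G$-surface with datum $\sum[x_i,y_i]$, and put $\Sigma=S/G$. For $\chi\in\Hom(G,\F_\ell)$ choose a rational function on $S$ with character $\zeta^\chi$, not identically zero on any component. Its divisor descends to a numerically trivial Weil divisor $D_\chi$ on $\Sigma$.

At the $i$-th singular point let $A$ and $B$ be the images of the coordinate axes, ordered so that $x_i$ multiplies the equation of the first axis by $\zeta$. They have local intersection number $1/\ell$. In the local class group,
\[
D_\chi=\chi(x_i)A=\chi(y_i)B,\qquad K_\Sigma=-A-B .
\]
Modulo $\Z$, an intersection number on $\Sigma$ is a sum of terms depending only on the local classes. So the equalities $K_\Sigma D_\chi=0$ and $D_\chi D_\psi=0$ give
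\[
\sum\chi(x_i+y_i)=0,\qquad\sum\chi(x_i)\psi(y_i)=0
\]
in $\F_\ell$, for all $\chi$ and $\psi$. These are the two conditions.

\subsection{The conditions are sufficient.}
We compute in $Q=B(G)/A(G)$. By Lemma \ref{block} this group is killed by $\ell^2$, so we can divide by $2$.

\subsubsection{Claim: there is a homomorphism $\lambda\colon G\to Q$ with $[x,y]+[x,-y]=2\lambda(x)$ for all types.}
Let $x_1,\ldots,x_k$ be nonzero elements of $G$ with sum zero. Kummer theory gives a $G$-cover $C\to\pp^1$, possibly disconnected, with $k$ branch points, such that $x_i$ fixes the $i$-th ramified fibre and acts there on the tangent lines by $\zeta$. Let $y_i$ be any generator of $\langle x_i\rangle$. A suitable combination of the reduced ramified fibres defines a linearized bundle $L$ on $C$, on whose fibres at these points $y_i$ acts by $\zeta$. The ruled surface $\pp(\OO_C\oplus L)$ gives the relation
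\[
\sum_i\bigl([x_i,y_i]+[x_i,-y_i]\bigr)=0 .
\]
For $k=2$ this shows that $[x,y]+[x,-y]$ is independent of $y$ and odd in $x$. For $k=3$ it shows additivity.

\medskip
Put $u(x,y)=[x,y]-\lambda(x+y)$. This is symmetric, and odd in each variable. Put also $q(x)=u(x,x)$ and $q(0)=0$.

If $x\ne y$, let $\langle x\rangle$ act on the Fermat surface of degree $\ell$ in $\pp^3$, trivially on two coordinates and according to $[x,y]$ on the other two. The datum is $\ell[x,y]$. Since $u(x,x)=-u(x,-x)$, all values of $u$ are killed by $\ell$.

\subsubsection{Claim: $u(ag,bg)=ab\,q(g)$ for $g\ne0$ and $a,b\in\F_\ell^*$.}\label{cyc}
Represent $a$ by a positive integer, and let $C_a$ be a $\langle g\rangle$-cover of $\pp^1$ with branching elements $ag,-g,\ldots,-g$, where $-g$ occurs $a$ times. The diagonal action on $C_a\times C_b$ gives
\[
u(ag,bg)-b\,u(ag,g)-a\,u(g,bg)+ab\,q(g)=0,
\]
since the terms in $\lambda$ cancel. Setting $\delta(a)=u(ag,g)-a\,q(g)$, we can rewrite this as
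\begin{equation}\label{delta}
u(ag,bg)=ab\,q(g)+b\,\delta(a)+a\,\delta(b).
\end{equation}

Let $a,b,c\in\F_\ell^*$ have sum zero, and let $g$ act on $\pp^2$ with weights $0,a,a+b$. The tangent weights at the three fixed points are $(a,-c)$, $(b,-a)$ and $(c,-b)$. Again the terms in $\lambda$ cancel, and we get
\[
u(g/a,g/c)+u(g/b,g/a)+u(g/c,g/b)=0 .
\]
Substitute \eqref{delta} and multiply by $-abc$. The result is $e(a)+e(b)+e(c)=0$, where $e(a)=a^2\delta(1/a)$. The function $e$ is odd and $e(1)=0$. Taking $b=1$ gives $e(a+1)=e(a)$ for $a\ne0,-1$. Hence $\delta=0$, as claimed.

\subsubsection{Claim: $q(x+y)+q(x-y)=2q(x)+2q(y)$ for all $x,y\in G$.}
For dependent $x,y$ this follows from Claim \ref{cyc}. Otherwise let $\alpha,\beta$ be the basis dual to $x,y$. Let $\langle x,y\rangle$ act on the Fermat surface of degree $\ell$ with weights $0,\alpha,\beta,\alpha+\beta$. Any three of these weights are affinely independent. So the fixed points are the points of the surface on the six coordinate lines, and each line carries one orbit. The datum is
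\[
[x,x]+[-x,-x]+[y,y]+[-y,-y]+[x+y,-x-y]+[x-y,y-x].
\]
Its class in $Q$ is $2q(x)+2q(y)-q(x+y)-q(x-y)$, which therefore vanishes.

\medskip
We can now conclude. Since $2$ is invertible in $Q$, the last claim says that $q$ is the quadratic form of a symmetric biadditive map. In other words there is a homomorphism $\theta\colon G\otimes G\to Q$ with $\theta(x\otimes x)=q(x)$. By Claim \ref{cyc}, every type satisfies
\[
[x,y]=\lambda(x+y)+\theta(x\otimes y)\quad\text{in }Q .
\]
So a sum of types satisfying the two conditions lies in $A(G)$, and Theorem \ref{cancel} provides the required surface. \qed

\end{document}
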